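\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{tikz}

\newcommand{\RR}{\mathcal{R}}
\newcommand{\TS}{\mathcal{S}}
\newcommand{\pto}{\rightrightarrows}
\newcommand{\pfrom}{\leftleftarrows}
\newcommand{\from}{\leftarrow}
\newcommand{\dual}[1]{\overline{#1}}
\newcommand{\pt}[2]{\langle #1,#2\rangle}
\newcommand{\oi}{\triangleright}
\newcommand{\io}{\triangleleft}

\begin{document}
\title{Almost Parallel Closedness Cannot Be Reversed}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The theorems of Huet and Toyama on left-linear rewrite systems require the
inner reduct of a critical peak to rewrite to the outer one. L\'evy asked
whether this direction may be reversed. We show that in Toyama's theorem it may
not. Commutation fails even if every inner peak is closed by one reversed root
step and every overlay by one parallel step on each side. With Toyama's full
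condition on overlays, confluence fails too. Both properties hold if overlays
are closed by one root step on each side. L\'evy's question for a single system,
with no relaxation for overlays, is not settled here.

\keywords{Term rewriting \and Commutation \and Confluence \and Critical pairs.}
\end{abstract}

\section{Introduction}
\label{sec:intro}

We determine whether Toyama's commutation theorem~\cite{Toyama88} survives
reversing the steps that close its critical pairs. That theorem extends Huet's
parallel closedness criterion~\cite{Huet80} from one left-linear term rewrite
system (TRS) to two, and allows overlays to be closed by a valley. The answer is
negative. In Section~\ref{sec:commutation} we construct two finite TRSs that do
not commute, although their inner critical peaks are closed by single reversed
steps and their overlays by one parallel step on each side. In
Section~\ref{sec:confluence} we refute the reversed theorem for confluence,
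using the longer valleys that Toyama permits. In Section~\ref{sec:root} we show
that both counterexamples lie just outside a valid criterion, in which all
closing steps are root steps.

The difficulty in the first construction is that no individual closing diagram
makes a conversion longer. A reversed closing does, however, change the
direction of a step. We use this to make all steps in one argument of a term
point to the right, and all steps in another argument point to the left. An
overlay then joins the two sequences end to end. The length so gained pays for
rebuilding the initial situation, and we obtain a peak that reproduces itself.
The proof does not have to follow this process. It consists of seven kinds of
critical peak and one invariant.

The question of reversal is Problem~13 of the RTA list of open problems, due to
L\'evy~\cite{DJK91}; see~\cite{Dershowitz05} for its history. The problem
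recalls Huet's theorem and its relaxation for overlays. It then asks what
happens if critical pairs are closed by a reversed parallel step, by a reversed
single step, or by a single step in either direction. Oyamaguchi and
Ohta~\cite{OO97,OO04} obtained positive answers under restrictions on the
positions of the closing steps. The criteria based on
developments~\cite{Oostrom97}, parallel critical pairs~\cite{Gramlich96,SH24}
and simultaneous critical pairs~\cite{Okui98} leave the problem open. On the
negative side, L\'evy's example in~\cite{Huet80} shows that strong closedness is
insufficient, but its inner peaks need two steps to be closed. Wirth~\cite{Wirth}
has counterexamples to reversed closedness for conditional systems. We know of no
earlier unconditional counterexample, to confluence or to commutation, whose
inner peaks are all closed in one step. Ours satisfy all three of L\'evy's
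conditions on inner peaks. They rely on the relaxation for overlays, and so
\emph{do not answer Problem~13 as literally posed}. They show that a positive
answer cannot have the generality of the Huet--Toyama theorem.

For the basic notions of term rewriting we refer to~\cite{BN98,Terese03}.

\section{Preliminaries on critical peaks and closedness}
\label{sec:prelims}

Left-hand sides of rules are not variables, and they contain all variables of
the corresponding right-hand sides. We write $\to^{\varepsilon}$ for a root
step, $\to^{\varepsilon,=}$ for at most one root step, and $\pto$ for a parallel
step, which may be empty. TRSs $\RR$ and $\TS$ \emph{commute} if
${\from_\TS^*}\cdot{\to_\RR^*}\subseteq{\to_\RR^*}\cdot{\from_\TS^*}$. Thus a TRS
is confluent iff it commutes with itself.

A \emph{critical peak} $s\from_\TS u\to_\RR t$ between $\RR$ and $\TS$ arises
from a most general unifier of a left-hand side of one system and a non-variable
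subterm of a left-hand side of the other, with variables renamed apart. It is an
\emph{overlay} if both steps are at the root, and \emph{inner} otherwise. In an
inner peak we call the result of the root step the \emph{outer reduct} and the
other result the \emph{inner reduct}. If $\RR=\TS$, each overlay occurs in both
orders. We use the standard fact that a peak consisting of a root step by
$\ell\to r$ and a step at a function position of $\ell$ is an instance of a
critical peak.

\begin{definition}
The pair $\RR,\TS$ is \emph{forward closed} if in every inner critical peak the
inner reduct rewrites to the outer reduct by a parallel step of the system used
at the root. It is \emph{reverse closed} if in every inner critical peak the
outer reduct rewrites to the inner reduct by a parallel step of the system used
below the root. For overlays $s\from_\TS u\to_\RR t$ we consider the conditions
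\[
\text{\rm(P)}\quad s\pto_\RR\cdot\pfrom_\TS t
\qquad\qquad
\text{\rm(T)}\quad s\pto_\RR\cdot\from_\TS^* t .
\]
\end{definition}

Clearly (P) implies (T). Condition (P) is the relaxation quoted in Problem~13.
Toyama's theorem~\cite{Toyama88} states that left-linear TRSs commute if they are
forward closed and all their overlays satisfy (T). For $\RR=\TS$ this hypothesis
is called \emph{almost parallel closedness}.

\section{Non-commutation by a self-reproducing peak}
\label{sec:commutation}

Our main result is that `forward' cannot be replaced by `reverse' in Toyama's
theorem, even under the stronger overlay condition.

\begin{theorem}\label{thm:main}
There are finite left-linear TRSs $\RR$ and $\TS$ that do not commute, although
they are reverse closed by single root steps and all their overlays satisfy
{\rm(P)}.
\end{theorem}

We first define the systems and explain how they work, and then prove the
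theorem.

\subsubsection{Duality}
The signature contains a constant $a$ and a binary symbol $F$. It also contains
constants $e,f,g,h$ and $c_{p,q}$, and symbols $G$, $Q$, $P$ of arities $2$, $4$,
$7$. Each symbol $\varphi$ other than $a$ and $F$ has a fresh copy
$\dual\varphi$, and we put $\dual{\dual\varphi}=\varphi$. The \emph{dual} of a
term is given by
\begin{gather*}
\dual{x}=x,\qquad \dual{a}=a,\qquad \dual{F(s,t)}=F(\dual t,\dual s),\\
\dual{\varphi(t_1,\dots,t_n)}=\dual\varphi(\dual{t_1},\dots,\dual{t_n}).
\end{gather*}
Note that the arguments of $F$ are exchanged. Duality is an involution, and we
extend it to rules and sets. It maps the steps of a TRS to the steps of its dual,
and preserves root steps and parallel steps.

\subsubsection{Cells}
Most rules are moves in the region of Figure~\ref{fig:region},
\[
D=\{(p,q)\in\mathbb{N}^2\mid p\le 7,\ \min(p,4)\le q\le p+4\}.
\]
To each $(p,q)\in D$ we assign a non-empty set $[p,q]$ of ground terms, its
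\emph{cell}:
\begin{itemize}
\item for $p\le 4$, the cell $[p,p]$ consists of all $Q(w_1,\dots,w_4)$ in which
  $p$ of the arguments are $h$ and the others are $g$;
\item for $p\le 7$, the cell $[p,p+4]$ consists of all $P(w_1,\dots,w_7)$ in
  which $p$ of the arguments are $f$ and the others are $e$;
\item $[7,4]=\{a\}$, and $[p,q]=\{c_{p,q}\}$ for the remaining points of $D$.
\end{itemize}
Cells are pairwise disjoint, and $a$ is the only term that is both a cell term
and the dual of one. If $p=0$, $q=4$ or $p=7$, then $[p,q]$ has just one element,
which we denote by $\pt pq$. We abbreviate
\[
b=\pt04=P(e,\dots,e),\qquad A=\pt7{11}=P(f,\dots,f).
\]

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=5.5mm,y=3.8mm]
\draw[gray] (0,0)--(4,4) (0,4)--(7,11);
\foreach \p in {0,...,7}{
  \pgfmathtruncatemacro{\lo}{min(\p,4)}
  \pgfmathtruncatemacro{\hi}{\p+4}
  \foreach \q in {\lo,...,\hi}{\fill (\p,\q) circle (1.1pt);}}
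\node[left] at (0,0) {$\pt00$};
\node[left] at (0,4) {$b$};
\node[right] at (7,4) {$a$};
\node[right] at (7,11) {$A$};
\node[right] at (2.3,1.5) {$g\to_\RR h$};
\node[left] at (3.3,8) {$e\to_\TS f$};
\draw[->] (10,1)--(11.5,1) node[right] {$\RR$};
\draw[->] (10,1)--(10,3.2) node[above] {$\TS$};
\end{tikzpicture}
\caption{The region $D$. Root steps move right in $\RR$ and up in $\TS$. Steps
below the root move along the two diagonals.}
\label{fig:region}
\end{figure}

\subsubsection{Rules}
Define terms $\pi_0,\dots,\pi_6$ by
\begin{gather*}
\pi_0=F(\pt00,\dual{\pt00}),\qquad
\pi_i=F(\pt0i,\dual{\pt{3+i}4})\quad(1\le i\le4),\\
\pi_5=G(b,b),\qquad \pi_6=G(A,b).
\end{gather*}
Observe that $\dual{\pi_0}=\pi_0$ and $\pi_4=F(b,a)$. Let $\RR_0$ consist of the
rules
\begin{align}
g&\to h \label{r:g}\\
s&\to t && \text{for $s\in[p,q]$ and $t\in[p+1,q]$} \label{r:right}\\
\pt7{5+i}&\to\pi_i && \text{for $0\le i\le 6$} \label{r:pi}\\
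G(x,y)&\to x \label{r:proj}\\
G(x,y)&\to F(y,\dual{\pt75}) \label{r:back}
\end{align}
and let $\TS_0$ consist of the rules
\begin{align}
e&\to f \label{r:e}\\
s&\to t && \text{for $s\in[p,q]$ and $t\in[p,q+1]$} \label{r:up}\\
F(x,a)&\to G(x,x) \label{r:dup}
\end{align}
where in \eqref{r:right} and \eqref{r:up} both points range over $D$. Finally, put
\[
\RR=\RR_0\cup\dual{\TS_0},\qquad \TS=\TS_0\cup\dual{\RR_0}=\dual\RR .
\]
Both systems are finite and left-linear. The dual of rule \eqref{r:dup} is the
$\RR$-rule $F(a,x)\to\dual G(x,x)$.

\begin{example}\label{exa:loop}
Moving up from $a$ by \eqref{r:up}, and dually, gives a peak
\[
A\from_\TS^7 a\to_\RR^7\dual A .\tag{$*$}
\]
We try to close it by tiling. Its first $\TS$-step and its first $\RR$-step
cross the whole opposite side, by way of the rules \eqref{r:pi} and their duals.
This leaves a peak with six parallel steps on each side, from $\pi_0$ to $\pi_6$
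and to $\dual{\pi_6}$. The first four steps on each side take place in the
arguments of $F$. They are joined by seven $\RR$-steps in the first argument and
seven $\TS$-steps in the second:
\[
G(A,b)\pfrom_\TS G(b,b)\from_\TS F(b,a)\to_\RR^7 F(a,a)\from_\TS^7
F(a,\dual b)\to_\RR\dual G(\dual b,\dual b)\pto_\RR\dual G(\dual A,\dual b).
\]
The seven $\RR$-steps pass through the variable of rule \eqref{r:dup}. In the
first argument of $G$ they form the peak $A\pfrom_\TS b\to_\RR^7 a$. Reversed
closings along the upper diagonal turn this peak into $A\from_\TS^7 a$. The dual
happens on the right. What remains in the middle is the overlay at $F(a,a)$,
which is closed by $G(a,a)\to_\RR a\from_\TS\dual G(a,a)$. This joins the two
sequences of length seven at $a$, and we are back at $(*)$.
\end{example}

The example only shows that one attempt fails. The next three lemmas show that
the hypotheses of Theorem~\ref{thm:main} hold and that $(*)$ cannot be closed at
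all.

\begin{lemma}\label{lem:pi}
$\pi_i\pto_\TS\pi_{i+1}$ for $0\le i\le5$.
\end{lemma}
\begin{proof}
For $i\le3$, the first argument of $F$ is rewritten by \eqref{r:up}. The second
argument is rewritten by four parallel steps $\dual g\to\dual h$ if $i=0$, and by
the dual of \eqref{r:right} otherwise. For $i=4$ use \eqref{r:dup}. For $i=5$ use
seven parallel steps $e\to f$ in the first argument of $G$. \qed
\end{proof}

\begin{lemma}\label{lem:closed}
The pair $\RR,\TS$ is reverse closed by single root steps, and all its overlays
satisfy {\rm(P)}.
\end{lemma}
\begin{proof}
Duality exchanges $\RR$ and $\TS$ and preserves both conditions, so it suffices
to treat one of any two dual peaks. The left-hand sides of $\TS$ are $e$,
$\dual g$, $F(x,a)$, $\dual G(x,y)$, some cell terms, and some duals of cell
terms. Those of $\RR$ are their duals.

For inner peaks we may assume that the root step is in $\TS$. The proper
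non-variable subterms of left-hand sides of $\TS$ are among $a,e,f,g,h$ and their
duals. Of these, only $g$, $\dual e$ and $a$ are left-hand sides of $\RR$, each
of exactly one rule. This gives three cases.
\begin{enumerate}
\item The inner redex is $g$. Then the source lies in $[p,p]$ for some $p\le3$,
  and the root step is by \eqref{r:up}. The outer reduct lies in $[p,p+1]$ and
  the inner reduct in $[p+1,p+1]$. The former rewrites to the latter by the
  $\RR$-rule \eqref{r:right}.
\item The inner redex is $\dual e$. Then the source is the dual of a term in
  $[p,p+4]$ for some $p\le6$, and the root step is by the dual of
  \eqref{r:right}. The outer reduct is the dual of a term in $[p+1,p+4]$, and the
  inner reduct is the dual of a term in $[p+1,p+5]$. The former rewrites to the
  latter by the dual of \eqref{r:up}, which is in $\RR$.
\item The inner redex is $a$. Then the source is $F(x,a)$, the outer reduct is
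  $G(x,x)$, and the inner reduct is $F(x,\dual{\pt75})$. The former rewrites to
  the latter by the $\RR$-rule \eqref{r:back}.
\end{enumerate}

The source of an overlay is $F(a,a)$, a cell term, or the dual of a cell term.
By duality we may omit the last possibility. The only $\TS$-rules whose left-hand
side is a cell term are those in \eqref{r:up}. The $\RR$-rules whose left-hand
side is a cell term are \eqref{r:right}, \eqref{r:pi} and $a\to\dual{\pt75}$.
This gives four more cases, in each of which $s$ is the $\TS$-reduct and $t$ the
$\RR$-reduct.
\begin{enumerate}
\setcounter{enumi}{3}
\item Rules \eqref{r:up} and \eqref{r:right} apply to a term in $[p,q]$. Then
  $s\in[p,q+1]$ and $t\in[p+1,q]$. From $(p,q+1)\in D$ we get $q+1\le p+4$. From
  $(p+1,q)\in D$ we get $p+1\le7$ and $\min(p+1,4)\le q$. Hence
  $(p+1,q+1)\in D$, and $s\to_\RR z\from_\TS t$ for any $z\in[p+1,q+1]$.
\item\label{case:pi} Rules \eqref{r:up} and \eqref{r:pi} apply to $\pt7{5+i}$,
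  where $0\le i\le5$. Then
  $s=\pt7{6+i}\to_\RR\pi_{i+1}\pfrom_\TS\pi_i=t$ by Lemma~\ref{lem:pi}.
\item The source is $a$. Then
  $s=\pt75\to_\RR\pi_0=\dual{\pi_0}\from_\TS\dual{\pt75}=t$.
\item The source is $F(a,a)$. Then
  $s=G(a,a)\to_\RR a\from_\TS\dual G(a,a)=t$ by \eqref{r:proj} and its dual. \qed
\end{enumerate}
\end{proof}

\begin{lemma}\label{lem:separate}
There is no term $z$ with $A\to_\RR^* z\from_\TS^*\dual A$.
\end{lemma}
\begin{proof}
Let
\[
Z=\{\dual{\pt7q}\mid 5\le q\le11\},\qquad
Y=\{\pt p4\mid 0\le p\le7\}\cup Z .
\]
No term in $Y\cup\{A\}$ has an $\RR$-redex below the root, since none has $g$,
$\dual e$ or $a$ as an argument. The $\RR$-steps from terms in $Y$ are exactly
those of the sequence
\[
b=\pt04\to\pt14\to\dots\to\pt74=a\to\dual{\pt75}\to\dots\to\dual{\pt7{11}}=\dual A.
\]
So $Y$ and $Z$ are closed under $\to_\RR$. Moreover $Y\cap\dual Z=\emptyset$,
because $\dual Z$ consists of the cell terms $\pt7q$ with $q\ge5$.

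Let $L$ be the least set that contains
\[
A,\qquad G(s,y),\qquad F(y,z),\qquad \dual G(z,z')
\]
for all $s\in L$, $y\in Y$ and $z,z'\in Z$. We show by induction on terms that
$L$ is closed under $\to_\RR$. Steps below the root stay in $L$, by the induction
hypothesis and the closure of $Y$ and $Z$. The possible root steps are
\begin{gather*}
A\to G(A,b),\qquad G(s,y)\to s,\\
G(s,y)\to F(y,\dual{\pt75}),\qquad F(a,z)\to\dual G(z,z),
\end{gather*}
and all their targets are in $L$. By duality, $\dual L$ contains $\dual A$ and is
closed under $\to_\TS$.

It remains to show that $L\cap\dual L=\emptyset$. The elements of $\dual L$ have
the shapes
\[
\dual A,\qquad \dual G(\dual s,\dual y),\qquad F(\dual z,\dual y),\qquad
G(\dual z,\dual{z'}).
\]
A common element with root $G$ would have its second argument in $Y\cap\dual Z$.
One with root $F$ would have its first argument in $Y\cap\dual Z$. One with root
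$\dual G$ would have its second argument in $Z\cap\dual Y$. These intersections
are empty. Finally, no element of $\dual L$ has root $P$, so $A\notin\dual L$.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
The systems satisfy the hypotheses by Lemma~\ref{lem:closed}. By
Lemma~\ref{lem:separate} the peak $(*)$ cannot be closed, so they do not commute.
\qed
\end{proof}

\begin{remark}
Rule \eqref{r:dup} is the only duplicating rule, up to duality, and the
duplication is essential. The third case of Lemma~\ref{lem:closed} forces a rule
leading from $G$ back to $F$. Rule \eqref{r:back} does so while discarding the
copy of $b$ that was rewritten to $A$. Had it kept that copy, we would have
$A\to_\RR^* F(A,\dual A)\from_\TS^*\dual A$. Note also that overlaps within $\RR$
are unconstrained, as they are in Toyama's theorem. Indeed \eqref{r:proj} and
\eqref{r:back} form an overlay that is not joinable, so $\RR\cup\TS$ is not a
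counterexample for confluence.
\end{remark}

\section{Non-confluence by longer overlay valleys}
\label{sec:confluence}

Under condition (T) the reversed theorem fails for a single system as well. The
example is much simpler, since closing an overlay may now lengthen a conversion.
It is a modification of L\'evy's example in~\cite{Huet80}.

\begin{theorem}\label{thm:confluence}
There is a finite left-linear TRS that is not confluent, although it is reverse
closed by single root steps and all its overlays satisfy {\rm(T)}. Moreover,
every overlay $s\from u\to t$ is closed by at most one root step from $s$ and at
most two root steps from $t$.
\end{theorem}
\begin{proof}
Over a new signature, consider the rules
\[
\begin{array}{r@{\;}l@{\qquad}r@{\;}l@{\qquad}r@{\;}l@{\qquad}r@{\;}l}
a&\to c & m&\to f(c,a) & b&\to d & n&\to g(d,b)\\
f(a,a)&\to m & m&\to f(a,c) & g(b,b)&\to n & n&\to g(b,d)\\
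f(c,x)&\to f(x,x) & m&\to n & g(d,x)&\to g(x,x) & n&\to m\\
f(x,c)&\to f(x,x) & & & g(x,d)&\to g(x,x) & &
\end{array}
\]
By symmetry we consider only the peaks of the left half. The inner peaks start
from $f(a,a)$. Their outer reduct $m$ rewrites in one root step to both inner
reducts, $f(c,a)$ and $f(a,c)$. The overlays with $s\ne t$ start from $m$, so
$s,t\in\{f(c,a),f(a,c),n\}$. If neither term is $n$, then
$s\to f(a,a)\from t$. If $t=n$, then $s\from m\from t$. If $s=n$, then
$s\to m\from f(a,a)\from t$.

However, $m\to^* f(c,c)$ and $m\to^* g(d,d)$, and each of these two terms
rewrites only to itself. \qed
\end{proof}

\section{Commutation by root closings}
\label{sec:root}

We now locate the counterexamples with respect to a valid criterion. Restricting
the positions of closing steps is the approach of Oyamaguchi and
Ohta~\cite{OO97,OO04}. The variant below treats two systems and admits valleys
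for overlays.

\begin{theorem}\label{thm:root}
Left-linear TRSs $\RR$ and $\TS$ commute if every critical peak
$s\from_\TS u\to_\RR t$ satisfies
\begin{itemize}
\item $s\to_\RR^{\varepsilon,=}t$ or $t\to_\TS^{\varepsilon,=}s$, if it is inner;
  and
\item $s\to_\RR^{\varepsilon,=}\cdot\from_\TS^{\varepsilon,=}t$, if it is an
  overlay.
\end{itemize}
\end{theorem}

Before the proof we note that the overlay clause cannot be weakened in either of
two natural ways.

\begin{example}
The systems of Theorem~\ref{thm:main} satisfy these hypotheses except in
case~\ref{case:pi} of Lemma~\ref{lem:closed} and its dual. So the root step on
one side of a valley cannot be replaced by an arbitrary parallel step. The system
of Theorem~\ref{thm:confluence} shows that it cannot be replaced by two root
steps either, even if $\RR=\TS$.
\end{example}

The proof uses reductions that work from the root downwards. We define them by
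recursion on their target.

\begin{definition}
An \emph{outside-in} reduction $s\oi t$ is a possibly empty sequence of root
steps followed by an internal reduction. An \emph{internal} reduction
$s\oi^{\mathrm i}t$ is either the empty reduction of a variable, or leads from
$\varphi(s_1,\dots,s_n)$ to $\varphi(t_1,\dots,t_n)$ and consists of outside-in
reductions $s_j\oi t_j$. The \emph{size} $|\lambda|$ of such a reduction is its
number of steps. Its \emph{depth} $d(\lambda)$ is its number of root steps plus
the maximal depth of its argument reductions, or plus $0$ if there are none.
\end{definition}

Clearly ${\to}\subseteq{\oi}\subseteq{\to^*}$. An internal reduction either
disturbs a left-hand side at once or leaves it intact throughout.

\begin{lemma}\label{lem:outside}
Let $\ell\to r$ be a left-linear rule and $\lambda\colon\ell\sigma\oi_\TS^{\mathrm i}v$.
Then one of the following holds.
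\begin{enumerate}
\item\label{it:overlap} There are a step $\ell\sigma\to_\TS u$ at a non-root
  function position of $\ell$ and a reduction
  $\lambda'\colon u\oi_\TS^{\mathrm i}v$ with $|\lambda'|<|\lambda|$ and
  $d(\lambda')\le d(\lambda)$.
\item\label{it:pass} We have $v=\ell\tau$ for some $\tau$, and there is a
  reduction $\lambda'\colon r\sigma\oi_\TS r\tau$ with
  $d(\lambda')\le d(\lambda)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $\lambda$ has a step at a function position of $\ell$, and let $p$
be a topmost such position. It is not the root, and $\lambda$ has no step above
it. So the first step at $p$ contracts $\ell\sigma|_p$. Performing that step
first and removing it from $\lambda$ gives (\ref{it:overlap}).

Otherwise $\lambda$ consists of one outside-in reduction from $x\sigma$ for each
variable $x$ of the linear term $\ell$. Let $x\tau$ be its target. Placing these
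reductions at the variable occurrences of $r$ gives (\ref{it:pass}). \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:root}]
A \emph{span} from $v$ to $w$ consists of internal reductions
$\lambda\colon t_0\oi_\TS^{\mathrm i}v$ and
$\rho\colon t_m\oi_\RR^{\mathrm i}w$, together with a \emph{middle} conversion
$t_0\leftrightarrow\dots\leftrightarrow t_m$ in which each step is
$\to_\RR^\varepsilon$ or $\from_\TS^\varepsilon$. An \emph{inversion} is a pair of
middle steps in which an $\TS$-step lies to the left of an $\RR$-step. We show
that $v\oi_\RR\cdot\io_\TS w$ for every span, by lexicographic induction on
\[
\bigl(\,d(\lambda)+m+d(\rho),\ \ |\lambda|+m+|\rho|,\ \ \text{size of }v,\ \
\text{number of inversions}\,\bigr).
\]

Suppose the middle contains
$\from_\TS^\varepsilon\cdot\to_\RR^\varepsilon$. This is an instance of an
overlay, and we replace it by the corresponding valley. Either $m$ decreases, or
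the first three components stay the same and the fourth decreases.

Suppose the middle contains no such peak and $m>0$. Then it starts with an
$\RR$-step or ends with an $\TS$-step. We treat the former case; the latter is
symmetric, as its treatment below uses only the first two components. Let
$t_0=\ell\sigma\to_\RR r\sigma=t_1$, and apply Lemma~\ref{lem:outside} to
$\lambda$.
\begin{itemize}
\item In case (\ref{it:overlap}), $u\from_\TS t_0\to_\RR t_1$ is an instance of an
  inner critical peak. So $u\to_\RR^{\varepsilon,=}t_1$ or
  $u\from_\TS^{\varepsilon,=}t_1$. Using this in place of the first middle step,
  and $\lambda'$ in place of $\lambda$, gives another span from $v$ to $w$. The
  first component does not increase and the second decreases.
\item In case (\ref{it:pass}), $v\to_\RR^\varepsilon r\tau$. We drop the first
  middle step, add the root steps of $\lambda'$ to the middle, and use the
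  internal part of $\lambda'$ in place of $\lambda$. This gives a span from
  $r\tau$ to $w$ with a smaller first component. Hence
  $r\tau\oi_\RR\cdot\io_\TS w$. Prefixing a root step keeps a reduction
  outside-in, so $v\oi_\RR\cdot\io_\TS w$.
\end{itemize}

Finally, suppose $m=0$. If $t_0$ is a variable, then $v=w$. Otherwise $v$, $t_0$
and $w$ have the same root symbol, and their arguments form peaks
$v_j\io_\TS\cdot\oi_\RR w_j$. Each of these is a span whose first two components
are no larger and whose third is smaller. We combine the resulting valleys under
the common root symbol.

Every peak of outside-in reductions is a span. Therefore
${\io_\TS}\cdot{\oi_\RR}\subseteq{\oi_\RR}\cdot{\io_\TS}$, and commutation follows
by tiling. \qed
\end{proof}

\section{Conclusion and future work}
\label{sec:conclusion}

Reversing the closing steps in Toyama's theorem makes it false, both for
commutation and for confluence. For commutation it is already false when overlays
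are closed by one parallel step on each side. It becomes true when these are root
steps and the inner peaks are closed at the root too. As in Klop's non-left-linear
counterexample~\cite{Klop80}, the attempt to join two terms in
Example~\ref{exa:loop} leads back to the same two terms.

Three questions remain open. The first is L\'evy's own, for one system with all
critical pairs closed by a single parallel step. The second is its analogue for
commutation. Our construction does not apply there, because it uses overlay
valleys to introduce the new terms $\pi_i$. The third is whether a single reverse
closed system whose overlays satisfy (P) is confluent. By
Theorem~\ref{thm:main}, a proof of this would have to use that both sides of a
peak rewrite with the same rules.

\end{document}
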